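\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheoremstyle{namedthm}{}{}{\itshape}{}{\bfseries}{.}{0.5em}{\thmnote{#3}}
\theoremstyle{namedthm}
\newtheorem*{namedtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\title{Uniform limits of Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Jacobi identity is not preserved under uniform limits, and that it satisfies a $C^0$-dense $h$-principle after stabilisation. For example, every bivector field on $\R^d$, regarded as a bivector field on $\R^{2d+4}$, is a locally uniform limit of nondegenerate Poisson structures. For almost symplectic foliations we find the exact threshold. In codimension at least four, all of them are locally uniform limits of Poisson structures near each point. In codimension at most three, only the symplectic ones are.
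\end{abstract}

\section{Introduction}

The flexibility of a differential relation can be tested in two ways \cite{Gromov}. One can ask whether local solutions extend, and one can ask which objects are uniform limits of solutions. For the Jacobi identity, the first question underlies the $h$-principles for regular Poisson structures on open manifolds \cite{Bertelson,FF}. It is also the subject of the Poisson Extension Problem of Cavalcanti and M\u{a}rcu\c{t} \cite{CM}, who extend symplectic structures across a boundary of contact type by using the positive end of a symplectization. This paper is about the second question.

We call a smooth bivector field \emph{approximable} if, on every relatively compact open set, it is a uniform limit of smooth Poisson structures.

\begin{namedtheorem}[Poisson Approximation Problem]
Which bivector fields are approximable?
\end{namedtheorem}

One expects the answer to be: only the Poisson ones. A uniform limit of closed forms is closed, and a smooth uniform limit of integrable plane fields is integrable. For a fixed symplectic form, the Poisson bracket has strong $C^0$-rigidity properties \cite{CV,EP,Buhovsky,Humiliere}, and the Eliashberg--Gromov theorem extends to the diffeomorphisms of a fixed Poisson manifold \cite{Joksimovic}; see also \cite{CG}. We know of no earlier work in which the Poisson tensor itself varies in the $C^0$ topology and is allowed to drop rank in the limit.

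In that setting the expectation is wrong. Let $\sigma=(\sigma_y)_{y\in\R^q}$ be a smooth family of nondegenerate 2-forms on a manifold $M$. Their inverses form a bivector field $\pi_\sigma$ of corank $q$ on $M\times\R^q$. This is the local model of an almost symplectic foliation, and it is Poisson exactly when all the $\sigma_y$ are closed. Our main result is the following.

\begin{namedtheorem}[Approximation Theorem]
If $q\geq 4$, then $\pi_\sigma$ is approximable for every $\sigma$. The approximating Poisson structures can be chosen regular of corank $q-4$, with exact symplectic leaves.
\end{namedtheorem}

The number four is optimal:

\begin{namedtheorem}[Rigidity Theorem]
If $q\leq 3$ and $\pi_\sigma$ is approximable, then $\pi_\sigma$ is Poisson.
\end{namedtheorem}

With more room, no assumption on the rank or on integrability is needed. This gives an analogue of the Nash--Kuiper theorem for the Jacobi identity:

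\begin{namedtheorem}[Corollary \ref{cor:all}]
Let $\pi$ be any bivector field on $\R^d\times\R^q$ which is tangent to the first factor. If $q\geq d+4$, then $\pi$ is a locally uniform limit of Poisson structures on $\R^{d+q}$. If $q=d+4$, these can be chosen nondegenerate.
\end{namedtheorem}

\begin{namedtheorem}[Corollary \ref{cor:not closed}]
For $m\geq 8$, the Poisson structures do not form a $C^0$-closed subset of the smooth bivector fields on $\R^m$. The image of a limit need not even be involutive.
\end{namedtheorem}

To prove the Approximation Theorem, we make the factor $\R^4$ into a very long and very thin piece of the symplectization of an overtwisted 3-torus, unwrapped many times. Pre-Lagrangian tori cut the 3-torus into chambers. Each chamber carries its own approximate primitive of $\sigma$, and the tori allow us to interpolate between these at no cost. The chambers are arranged over $M$ so that Stokes' theorem gives no obstruction. The arrangement adapts a trick of Sikorav from Hofer geometry \cite{Sikorav} and uses Nash's spirals \cite{Nash}. It is realised by contact structures through the $h$-principle of \cite{Eliashberg,BEM}.

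One point should be flagged at the outset. The symplectic manifolds we use are not geometrically bounded, and our construction is incompatible with the energy--capacity inequality in the generality in which it is stated in \cite{LM}, namely for all non-compact manifolds. In Section \ref{sec:energy} we give an elementary example, independent of the rest of the paper, which shows that this inequality does require a condition at infinity.

Section \ref{sec:horizontal} fixes notation. The chambers are constructed in Section \ref{sec:step} and the contact structures in Section \ref{sec:contact}. The two theorems are proved in Sections \ref{sec:approx} and \ref{sec:rigidity}. Section \ref{sec:applications} contains the applications and the questions we leave open.

\section{The horizontal form}\label{sec:horizontal}

Let $X\to M$ be a submersion and $\Omega$ a 2-form on $X$ which is nondegenerate on the fibres. The $\Omega$-orthogonal of the vertical bundle is a horizontal distribution. We write $v^H$ for the horizontal lift of $v\in TM$, and put
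\[
F(v,w)=\Omega(v^H,w^H),\qquad d^Hg(v)=dg(v^H),\quad g\in C^\infty(X).
\]
We call $F$ the \emph{horizontal form}. It is a 2-form on $M$ which depends on a point of $X$. The form $\Omega$ is nondegenerate if and only if $F$ is. In that case, for coordinates $x_i$ on $M$,
\begin{equation}\label{eq:inverse}
\Omega^{-1}(dx_i,dx_j)=F^{-1}(dx_i,dx_j),\qquad \Omega^{-1}(dx_i,dg)=F^{-1}(dx_i,d^Hg).
\end{equation}

Conversely, suppose that $X$ has a Poisson structure for which the matrix $(\{x_i,x_j\})$ is invertible. Then each symplectic leaf submerses to $M$ with symplectic fibres, and these fibres make up the leaves of a Poisson structure on the fibres of $X$. The horizontal distribution is spanned by the Hamiltonian vector fields of the $x_i$, and $F$ is the inverse of $(\{x_i,x_j\})$; see \cite{Vorobjev}.

\section{Step forms}\label{sec:step}

Throughout, $S^1=\R/\Z$ and $T^d=\R^d/\Z^d$, with the flat metric.

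\begin{definition}
A \emph{wall} over a manifold $B$ is a pair $(W,\Gamma)$. Here $W\subset B\times S^1$ is an embedded hypersurface, not necessarily closed, which is transverse to the circles $\{b\}\times S^1$, and $\Gamma\subset W$ is closed in $B\times S^1$.

A \emph{step form} with this wall is a 1-form $\zeta$ on the complement of $\Gamma$ with the following property. Every point of $B$ has a neighbourhood $U$ over which $\Gamma$ is contained in finitely many disjoint graphs $U\to S^1$ lying in $W$. On each component of the complement of these graphs, $\zeta$ is the pullback of a smooth 1-form on $U$, called a \emph{local value} of $\zeta$.
\end{definition}

Norms such as $\|\zeta\|$ or $\|d\zeta-\omega\|$, for $\omega\in\Omega^2(B)$, are suprema over all local values. Step forms can be pulled back by smooth maps $B'\to B$, multiplied by functions on $B$, and added to 1-forms on $B$.

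A nonzero constant 2-form on a torus has no approximate primitive, by Stokes' theorem. For step forms the situation is different.

\begin{lemma}\label{lem:T2}
For every $\e>0$ there is a step form $\zeta$ on $T^2$ with $\|d\zeta-du\wedge dv\|\leq\e$.
\end{lemma}

\begin{proof}
We first work over the cylinder $B=\R\times S^1$, with coordinates $(u,v)$. Fix an integer $m$ and a proper closed arc $V$ in the fibre circle. Choose:
\begin{itemize}
\item smooth families of arcs $V_1(u),\dots,V_m(u)$ in the fibre circle, which are constant and pairwise disjoint for $u\leq 2$, and all equal to $V$ for $u\geq 3$;
\item disjoint open arcs $J_1,\dots,J_m$ in the $v$-circle, functions $h_i(v)$ supported in $J_i$ with integral $1$, and functions $f_i(v)$ with $df_i=(h_i-1)\,dv$;
\item a function $g(u)$ which is $0$ for $u\leq0$ and $1$ for $u\geq 1$, with $|g'|\leq2$;
\item a function $\kappa(u)$ supported in $(1,4)$ and equal to $1$ near $[2,3]$.
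\end{itemize}
The 1-form $\gamma_i=g\,dv+d(\kappa f_i)$ is $0$ for $u\leq 0$, is $h_i\,dv$ for $u$ near $[2,3]$, and is $dv$ for $u\geq4$. Define
\[
\eta_V=\frac1m\sum_{i=1}^m \mathbf 1_{V_i(u)}\,\gamma_i,
\]
where $\mathbf 1$ denotes the indicator function on the fibre circle.

This is a step form. Let $W$ consist of the endpoints of $V_i(u)$ over the open set $\{u<2\}\cup\{v\in J_i\}\cup\{u>3\}$, for all $i$, and let $\Gamma$ consist of those over the support of $\gamma_i$. The hypersurface $W$ is embedded: for $u\leq 2$ the arcs are disjoint, for $u\geq3$ they coincide, and in between at most one of them is present over each point.

We have $\eta_V=0$ for $u\leq0$ and $\eta_V=\mathbf 1_V\,dv$ for $u\geq4$. Moreover $d\gamma_i=g'\,du\wedge dv$ is supported where the arcs are disjoint, so $\|d\eta_V\|\leq 2/m$.

Let $V'$ be the arc complementary to $V$. Put $\eta=\eta_V$ for $u\leq6$, and $\eta=dv-\eta_{V'}(10-u,v)$ for $u\geq4$. The two definitions and their walls agree on the overlap. After replacing $u$ by $12u-1$, we have a step form $\eta$ which is $0$ near $u=0$, is $dv$ near $u=1$, and satisfies $\|d\eta\|\leq24/m$. Then $\zeta=u\,dv-\eta$, for $0\le u\le 1$, descends to $T^2$ and has the required property for large $m$.
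\end{proof}

\begin{remark}
Let $\omega$ be a constant 2-form on $T^d$. If we pull a step form $\zeta$ back by $x\mapsto kx$ and divide by $k^2$, then $\|d\zeta-\omega\|$ is unchanged and $\|\zeta\|$ is divided by $k$. So we may always assume that $\|\zeta\|$ is as small as we like.
\end{remark}

In higher dimension we need a single wall which serves all constant forms. The next lemma makes room for one form after another.

\begin{lemma}\label{lem:spiral}
Let $\iota\colon T^{d-2}\to T^d$ be a coordinate subtorus and $\e>0$. There are an embedded torus $G$ isotopic to $\iota$, and a smooth map $\phi\colon T^d\to T^d$ homotopic to the identity, such that $|d\phi|\leq\e$ near $G$.
\end{lemma}

\begin{proof}
An embedding $g$ isotopic to $\iota$ has an orthonormal normal frame $n_1,n_2$. For a coordinate $x_i$ on $T^{d-2}$, consider Nash's spiral
\[
g+\frac{R}{2\pi k}\big(\cos(2\pi kx_i)\,n_1+\sin(2\pi kx_i)\,n_2\big).
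\]
For large integers $k$ it is a section of a tubular neighbourhood of $g$, hence an embedding isotopic to $g$. Its induced metric is that of $g$ plus $R^2dx_i^2+O(1/k)$. Starting from $\iota$ and doing this once for each $i$, we get an embedding $g$ with $|dg(v)|\geq R|v|$.

Take $R=2/\e$, and let $G$ be the image of $g$. Let $r$ be the nearest point retraction onto $G$. The map $\iota\circ g^{-1}\circ r$ has derivative at most $\e$ near $G$ and is homotopic to the inclusion. After shrinking its domain, it extends to the required $\phi$.
\end{proof}

Let $\omega_1,\dots,\omega_J$ be the forms $dx_i\wedge dx_j$, $i<j$, on $T^d$.

\begin{proposition}\label{prop:step}
For every $\e>0$ there are step forms $\zeta_1,\dots,\zeta_J$ on $T^d$, with a common wall, such that $\|d\zeta_a-\omega_a\|\leq\e$ for all $a$.
\end{proposition}

\begin{proof}
Assume that the statement holds, for all $\e$, for the forms $\omega_a$ with $a<b$. We add $\omega_b$. Up to sign, it is Poincar\'e dual to a coordinate subtorus. By Lemma \ref{lem:spiral}, we find $G$ isotopic to this subtorus, a tubular neighbourhood $\nu$ of $G$, and a map $\phi$ homotopic to the identity, such that $|\phi^*\omega_a|\leq\e/2$ on $\nu$ for all $a$.

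Choose a smaller open tube $\nu'\cong G\times D^2$, and a function $\kappa\colon T^d\to[0,1]$ which is $0$ near the closure of $\nu'$ and $1$ outside $\nu$. Choose 1-forms $\gamma_a$ with $d\gamma_a=\omega_a-\phi^*\omega_a$. For $a<b$, put
\[
\zeta_a'=\kappa\,\phi^*\zeta_a+\gamma_a,
\]
where the $\zeta_a$ are given by the induction hypothesis. Then
\[
d\zeta_a'-\omega_a=d\kappa\wedge\phi^*\zeta_a+\kappa\,\phi^*(d\zeta_a-\omega_a)-(1-\kappa)\,\phi^*\omega_a.
\]
The last term is at most $\e/2$. Since $\phi$ and $\kappa$ are already fixed, the induction hypothesis and the remark above allow us to make the other two terms arbitrarily small. The common wall of the $\zeta_a'$ can be restricted to the complement of the closure of $\nu'$.

Regard $D^2$ as a disc in $T^2$, and let $p\colon\nu'\to D^2$ be the projection. Choose $\rho\in C_c^\infty(D^2)$ with integral $\pm1$, such that the Thom form $p^*(\rho\,du\wedge dv)$ is cohomologous to $\omega_b$. Write $\omega_b=p^*(\rho\,du\wedge dv)+d\gamma$, and put
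\[
\zeta_b'=p^*(\rho\,\zeta)+\gamma,
\]
with $\zeta$ from Lemma \ref{lem:T2}. If $\|\zeta\|$ and $\|d\zeta-du\wedge dv\|$ are small enough, then $\|d\zeta'_b-\omega_b\|\leq\e$. The wall of $\zeta_b'$ lies over $\nu'$, so its union with the previous wall is again a wall.
\end{proof}

\section{Contact structures along walls}\label{sec:contact}

We use the $h$-principle for families of overtwisted contact structures, due to Eliashberg \cite{Eliashberg} in dimension three. We quote it in the following form, which is the surjectivity part of \cite[Theorem 1.6]{BEM} for a product foliation.

\begin{theorem}[Borman--Eliashberg--Murphy]\label{thm:BEM}
Let $B$ be a closed manifold, $Y$ a closed oriented 3-manifold, and $A\subset B\times Y$ a closed set. Let $\xi$ be a family of cooriented plane fields on the fibres $\{b\}\times Y$, which is positive contact near $A$. Let $T_j\times D_j$ be finitely many disjoint products of closed balls in the complement of $A$, on each of which $\xi$ is a fixed positive overtwisted contact structure on $D_j$. Suppose that every component of every $(\{b\}\times Y)\setminus A$ contains a ball $\{b\}\times D_j$ with $b\in\operatorname{int}T_j$. Then $\xi$ is homotopic, relative to a neighbourhood of $A$, to a family of contact structures.
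\end{theorem}

Let $(W,\Gamma)$ be a wall over $B=T^d$. Choose a compact neighbourhood $W'$ of $\Gamma$ in $W$. Choose $\delta>0$ such that translation along the circles, $(w,s)\mapsto w+s$, is injective on $W'\times[-2\delta,2\delta]$. Put
\[
Z=\operatorname{int}W'+(-2\delta,2\delta),\qquad \Gamma_\delta=\Gamma+[-\delta,\delta].
\]
Then $s$ is a smooth function on the open set $Z$, and a coordinate along the circles. Write $T^3=S^1\times T^2$, with coordinates $(\theta,\varphi_1,\varphi_2)$, and let $A=\Gamma_\delta\times T^2\subset B\times T^3$.

\begin{lemma}\label{lem:contact}
There is a 1-form $\alpha$ on $B\times T^3$ which is contact on every fibre $\{b\}\times T^3$ and equals $d\varphi_1+s\,d\varphi_2$ near $A$.
\end{lemma}

\begin{proof}
Extend $s$ from a neighbourhood of $\Gamma_\delta$ to a function $\tilde s$ on $B\times S^1$. The kernel of $d\varphi_1+\tilde s\,d\varphi_2$ is a family of cooriented plane fields which is contact near $A$.

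Each circle $\{b\}\times S^1$ meets $Z$ in open intervals with disjoint closures. Hence each component of $(\{b\}\times S^1)\setminus\Gamma_\delta$ meets the compact set $(B\times S^1)\setminus Z$. Cover this compact set by the interiors of finitely many closed boxes $T_j\times I_j$ disjoint from $\Gamma_\delta$, where $T_j$ is a ball and $I_j$ an interval. Choose balls $D_j\subset I_j\times T^2$ whose projections to $T^2$ are disjoint.

The sets $T_j\times D_j$ are contractible. So we can homotope the plane fields near them to make them overtwisted contact structures there. Theorem \ref{thm:BEM} now gives a family of contact structures with the prescribed germ along $A$. A partition of unity gives a defining form with the prescribed germ.
\end{proof}

We also smooth out step forms. On $Z$, a step form $\zeta$ has local values $\zeta_-$ for $s<0$ and $\zeta_+$ for $s>0$, and these agree away from $\Gamma$. Let $\chi\colon\R\to[0,1]$ be $0$ for $s\leq-\delta$ and $1$ for $s\geq\delta$. We define a smooth 1-form on $B\times S^1$ by
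\begin{equation}\label{eq:smoothing}
\hat\zeta=(1-\chi(s))\,\zeta_-+\chi(s)\,\zeta_+\ \text{ on } Z,\qquad \hat\zeta=\zeta\ \text{ outside }\Gamma_\delta .
\end{equation}
Outside $\Gamma_\delta$ it is locally pulled back from $B$. On $Z$, its exterior derivative \emph{at fixed $s$} is a convex combination of $d\zeta_-$ and $d\zeta_+$.

\section{Approximation Theorem}\label{sec:approx}

\begin{proof}[Proof of the Approximation Theorem]
Embed $M$ in some $\R^d$, and write
\[
\sigma_y=\sum_a\rho_a(x,y)\,\omega_a|_M
\]
with smooth functions $\rho_a$. Split $y=(t,z,y')\in\R\times\R^3\times\R^{q-4}$. We construct exact symplectic forms on the slices $\{y'=\mathrm{const}\}$, depending smoothly on $y'$. All estimates are uniform for $(x,y)$ in a fixed compact set, and we omit $y'$ from the notation. There are five constants $\e,\ell,K,\tau_0,k$, chosen in this order.

\medskip\noindent\emph{Step 1: the form.}
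Let $\zeta_a$ be given by Proposition \ref{prop:step} for $\e$, and let $\alpha$ and $\hat\zeta_a$ be as in Section \ref{sec:contact}. A subscript $\ell$ denotes pullback along $M\to T^d$, $x\mapsto x/\ell$. Treat $z$ as a parameter for now. On $M\times\R\times T^3$, with $t$ the coordinate on $\R$, define
\begin{equation}\label{eq:lambda}
\lambda=\tau\,\alpha_\ell+\eta,\qquad \tau=\tau_0e^{Kt},\qquad \eta=\ell^2\sum_a\rho_a(x,t,z)\,(\hat\zeta_a)_\ell .
\end{equation}
The form $\eta$ involves only the differentials $dx_i$. So, on the fibres $\R\times T^3$, the form $\Omega=d\lambda$ is that of a symplectization, and it has a horizontal form $F$.

Let $d_M\eta$ be the exterior derivative along $M$ at fixed $t$, taken also at fixed $s$ near $A_\ell$, the preimage of $A$. By \eqref{eq:smoothing},
\begin{equation}\label{eq:eta}
|d_M\eta-\sigma|\leq C\e+C_\e\ell,\qquad |\partial_t\eta|\leq C_\e\ell,
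\end{equation}
where $C$ depends only on $\sigma$ and the compact set, and $C_\e$ also on $\e$. Neither depends on $K$ or $\tau_0$.

\medskip\noindent\emph{Step 2: near the wall.}
Near $A_\ell$, use the fibre coordinates $p_1=\tau$, $p_2=\tau s$, $\varphi_1$, $\varphi_2$. The coefficients of $\eta$ depend only on $x$ and $p$. Therefore
\[
\Omega=\sum_{j=1}^2dp_j\wedge(d\varphi_j+\partial_{p_j}\eta)+d_M\eta .
\]
The horizontal distribution is the common kernel of the forms $dp_j$ and $d\varphi_j+\partial_{p_j}\eta$. Hence
\[
F=d_M\eta,\qquad d^Ht=0 .
\]

\medskip\noindent\emph{Step 3: away from the wall.}
Outside $A_\ell$, the coefficients of $\eta$ locally depend only on $x$ and $t$, so $d\eta=d_M\eta+dt\wedge\partial_t\eta$.

For $v\in TM$, let $\tilde v$ be the horizontal lift with respect to the form $d(\tau\alpha_\ell)$ alone. This form is homogeneous in $\tau$, so $\tilde v$ is invariant under rescaling of $\tau$. For unit vectors $v,w$ we get
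\[
dt(\tilde v)=K^{-1}\,d\log\tau(\tilde v)=O(1/K),\qquad d(\tau\alpha_\ell)(\tilde v,\tilde w)=O(\tau),
\]
with constants independent of $K$ and $\tau_0$.

Let $R$ be the Reeb field of $\alpha_\ell$ on the fibres. On vertical vectors, $\iota_Rd(\tau\alpha_\ell)=-K\tau\,dt$ and $\iota_{\tilde v}d\eta=-\partial_t\eta(v)\,dt$, while $\iota_Rd\eta=0$. So the horizontal lift with respect to $\Omega$ is
\[
v^H=\tilde v-\frac{\partial_t\eta(v)}{K\tau}\,R .
\]
In particular $d^Ht=O(1/K)$. Since $w^H-\tilde w$ is vertical and $\tilde w$ is $d(\tau\alpha_\ell)$-orthogonal to $R$,
\[
F(v,w)=\Omega(v^H,\tilde w)=d(\tau\alpha_\ell)(\tilde v,\tilde w)+d\eta(\tilde v,\tilde w)=d_M\eta(v,w)+O(\tau)+O(1/K).
\]

Choose $\e$ small, then $\ell$ small, then $K$ large, and then $\tau_0$ so small that $\tau$ is small for all $t$ in the given compact set. By \eqref{eq:eta} and Steps 2 and 3, $F$ is as close to $\sigma$, and $d^Ht$ as close to $0$, as we wish. So $\Omega$ is symplectic over the compact set. By \eqref{eq:inverse},
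\begin{equation}\label{eq:close}
\Omega^{-1}(dx_i,dx_j)\ \text{is close to}\ \pi_\sigma(dx_i,dx_j),\qquad \Omega^{-1}(dx_i,dt)\ \text{is close to}\ 0 .
\end{equation}
The remaining components of $\Omega^{-1}$ all involve a direction of $T^3$. They may be very large, but they are bounded, by compactness.

\medskip\noindent\emph{Step 4: unwrapping the torus.}
Regard \eqref{eq:lambda} as a 1-form on $M\times\R\times T^3\times\R^3$, where $z$ is the last coordinate. Let $\lambda_k$ be its pullback to $M\times\R^4$ along
\[
(x,t,z)\longmapsto(x,t,\,kz\bmod\Z^3,\,z).
\]
In the coframe $dx,\ dt,\ k\,dz$, the coefficients of $d\lambda_k$ are those of $\Omega$ up to an error $O(1/k)$, which comes from the $z$-derivatives of the $\rho_a$.

Thus, for large $k$, the form $d\lambda_k$ is symplectic over the compact set. In the dual frame $\partial_x,\ \partial_t,\ k^{-1}\partial_z$, the coefficients of its inverse are those of $\Omega^{-1}$ up to $O(1/k)$. In the frame $\partial_x,\partial_t,\partial_z$, every component which involves $\partial_z$ is therefore $O(1/k)$, and the others are given by \eqref{eq:close}. So $(d\lambda_k)^{-1}$ is uniformly close to $\pi_\sigma$.
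\end{proof}

\section{Rigidity Theorem}\label{sec:rigidity}

When $q\leq3$, the leaves in the fibres are points or surfaces, and we can use Hofer geometry in the plane.

For a compactly supported Hamiltonian $h_s$ on $(\R^2,d\mu)$, $s\in[0,1]$, with vector field given by $\iota_Xd\mu=-dh_s$, the \emph{action} of a 1-periodic orbit is $\int h_s\,ds-\oint\mu$. The set of actions is nowhere dense. There is an \emph{action selector} $c$, see \cite{Viterbo} and \cite[Chapter 5]{HZ}, with the following properties:
\begin{itemize}
\item $c(h)$ is the action of a 1-periodic orbit of $h$;
\item $|c(h)-c(h')|\leq\sup|h-h'|$;
\item $c(g)=\max g$ if $g\geq0$ is autonomous, has only the critical values $0$ and $\max g$, and has no nonconstant orbit of period at most $1$.
\end{itemize}

\begin{lemma}\label{lem:planar}
Suppose that $|h|\leq\e$, and that the time-one map of $h$ is the identity on a closed disc $D$ of area greater than $3\e$. Then the common action $a$ of the orbits through $D$ satisfies $|a|\leq\e$.
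\end{lemma}

\begin{proof}
Since the area of $D$ exceeds $3\e$, there is a function $g$ as in the third property, supported in the interior of $D$, with maximum $3\e$. For $r\in[0,1]$, let $\gamma(r)$ be the selector of the Hamiltonian $rg+h_s\circ\phi_{rg}^{-s}$, which generates the composition of the flows of $rg$ and $h$. Then $\gamma$ is continuous and $|\gamma(r)-3r\e|\leq\e$. In particular, $\gamma$ is not constant.

The fixed points of the composition are the fixed points of $h$ outside $D$, and the critical points of $rg$ in $D$. Actions add at common fixed points. So $\gamma(r)$ is either an action of $h$ or equal to $a+3r\e$. The actions of $h$ are nowhere dense, so the second case occurs for some $r$. This gives $|a|\leq\e$.
\end{proof}

\begin{proof}[Proof of the Rigidity Theorem]
We may assume that $M$ is a ball centred at $0\in\R^{2n}$, and it suffices to show that $\sigma_0$ is closed. So let $f\colon[0,1]^2\to M$ be a smooth map sending the boundary to $0$. We show that $\int_f\sigma_0=0$.

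Fix $\e>0$. After rescaling $\R^q$, we have $|\sigma_y-\sigma_0|<\e$ for $|y|\leq5$, on the relevant compact part of $M$. Let $P$ be a Poisson structure close to $\pi_\sigma$. By Section \ref{sec:horizontal}, it induces a Poisson structure $P_0$ on the fibre $\{0\}\times\{|y|<5\}$. It also has a horizontal distribution, which is close to $TM$, and a horizontal form $F$ with $|F-\sigma_0|\leq2\e$.

\medskip\noindent\emph{Step 1: holonomy.}
For $p$ in the fibre with $|p|\leq4$, let $G(r,s,t,p)$ be the parallel transport of $p$ along the path $rf(s,\cdot)$ up to time $t$. If $P$ is close enough to $\pi_\sigma$, this changes $y$ by less than $1/4$. Put
\[
u_p(r,s)=G(r,s,1,p),\qquad \psi_s(p)=u_p(1,s).
\]
Then $\psi_s(p)$ is a loop based at $p$, and $u_p$ is a contraction of it.

Let $(S,\omega)$ be the leaf of $P_0$ through $p$, and $(L,\Omega)$ the leaf of $P$ containing it. The map $G$ takes values in $L$, and $u_p$ in $S$. For $r=1$ and $p$ varying in $S$,
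\[
G^*\Omega=\omega+d(b\,ds),\qquad b=\int_0^tF(\partial_tf,\partial_sf)\,dt,
\]
with $F$ evaluated along $G$. Indeed, both sides are closed, have the same contraction with $\partial_t$, and have the same restriction to $t=0$. Hence $\psi_s$ is a Hamiltonian isotopy, whose Hamiltonian at $\psi_s(p)$ is $H_s(p)=b(s,1,p)$.

Replacing $F$ by $\sigma_0$ in the integral, we can write
\[
H_s=c_s+h_s,\qquad |h_s|\leq C\e,\qquad c_f:=\int_0^1c_s\,ds=\pm\int_f\sigma_0,
\]
where $c_s$ is constant in $p$ and $C$ depends only on $f$. Stokes' theorem on the cube $(r,s,t)$, on four faces of which $G$ is constant, gives
\begin{equation}\label{eq:stokes}
\int_0^1H_s(p)\,ds=\int_{u_p}\omega .
\end{equation}
We claim that $|c_f|\leq C\e$. Since $\e$ is arbitrary, this proves the theorem.

\medskip\noindent\emph{Step 2: two easy cases.}
If $P_0$ vanishes at some $p$ with $|p|\leq4$, then the right-hand side of \eqref{eq:stokes} is zero, and the claim follows. Otherwise, since $q\leq3$, the leaves of $P_0$ form a two-dimensional foliation near $\{|y|\leq4\}$. Let $S$ be the leaf through $y=0$.

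Suppose that $S$ is compact and contained in $\{|y|<4\}$. Apply Stokes' theorem to $G^*\Omega^2$ on $[0,1]^3\times S$. All faces except $r=1$ are mapped into $S$, so $\int_S\int_0^1H_s\,ds\,\omega=0$. The claim follows again.

\medskip\noindent\emph{Step 3: a large disc.}
In the remaining cases we find a non-compact connected open subset $S'\subset S$, whose universal cover $\tilde S'$ is thus a plane, and a connected open set $O\subset\tilde S'$, such that:
\begin{itemize}
\item $u_p$ takes values in $S'$ for all $p$ in the image of $O$;
\item $O$ has infinite area.
\end{itemize}

If $S$ is non-compact and contained in $\{|y|<4\}$, take $S'=S$ and $O=\Lambda=\tilde S'$.

Otherwise $S$ contains a path from $|y|=1$ to $|y|=4$ whose interior lies in the shell $\{1<|y|<4\}$. Let $S'$ be the component of the intersection of $S$ with the shell that contains this interior. Choose a regular value $r_0\in(2,3)$ of $|y|$ on $S'$, and make the path transverse to that level. A lift of the path is a proper line in $\tilde S'$. It crosses $\{|y|=r_0\}$ an odd number of times, and it crosses every circle in that level an even number of times. So the level has a non-compact component $\Lambda$. Let $O$ be the component of $\{3/2<|y|<7/2\}\subset\tilde S'$ containing $\Lambda$.

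In both cases the first property holds, because $u_p$ is connected and changes $y$ by less than $1/4$. Also in both cases, $\Lambda$ is closed and non-compact in $\tilde S'$, and lies over a compact set covered by finitely many foliation charts. So $O$ contains infinitely many disjoint discs, centred on $\Lambda$, whose areas are bounded below. This gives the second property.

Joining finitely many of these discs by thin bands, we obtain a closed disc $D\subset O$ of area greater than $3C\e$. The isotopy $\psi_s$ lifts to embeddings of $D$ in $\tilde S'$, generated by $h_s$. Since $u_p$ lies in $S'$, the lift is the inclusion for $s=0$ and for $s=1$. Cut off the Hamiltonian outside the images of $D$, keeping $|h_s|\leq C\e$. Then embed a large disc of $\tilde S'$ in $\R^2$, preserving area. By \eqref{eq:stokes}, the orbits through $D$ have action $-c_f$. Lemma \ref{lem:planar} gives $|c_f|\leq C\e$.
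\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Arbitrary bivector fields}

\begin{corollary}\label{cor:all}
Let $\pi$ be any bivector field on $\R^d\times\R^q$ which is tangent to the first factor. If $q\geq d+4$, then $\pi$ is a locally uniform limit of Poisson structures on $\R^{d+q}$. If $q=d+4$, these can be chosen nondegenerate.
\end{corollary}

\begin{proof}
For $\delta\neq0$, the bivector field $\pi+\delta\sum_{i=1}^d\partial_{x_i}\wedge\partial_{y_i}$ is a family of nondegenerate bivector fields on $\R^{2d}$, parametrised by $\R^{q-d}$. By the Approximation Theorem, it is close to a Poisson structure on any given ball. Pull this structure back by a diffeomorphism from $\R^{d+q}$ to the ball which is the identity on a slightly smaller ball. Now let $\delta\to0$ and let the balls exhaust $\R^{d+q}$.
\end{proof}

\begin{corollary}\label{cor:not closed}
For $m\geq 8$, the Poisson structures do not form a $C^0$-closed subset of the smooth bivector fields on $\R^m$. The image of a limit need not even be involutive.
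\end{corollary}

\begin{proof}
Let $\pi=\partial_{x_1}\wedge(\partial_{x_2}+x_1\partial_{x_3})$, whose image is not involutive. For $\delta\neq0$, the bivector field $\pi+\delta\,\partial_{x_3}\wedge\partial_{x_4}$ is nondegenerate on $\R^4$. Argue as above on $\R^4\times\R^{m-4}$.
\end{proof}

\subsection{The energy--capacity inequality}\label{sec:energy}

The energy--capacity inequality says that the Hofer length of an isotopy which displaces a symplectic ball is at least half the capacity of the ball. It is stated in \cite{LM} for arbitrary symplectic manifolds.

In that generality it would rule out our construction. By Gray stability, Lemma \ref{lem:contact} yields contact isotopies which displace an incompressible pre-Lagrangian torus. In the universal cover of the symplectization, a neighbourhood of this torus contains arbitrarily large balls, and the lifted isotopy displaces them with bounded energy; compare \cite{LP}.

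The following example shows that the inequality can indeed fail without a condition at infinity. It uses no $h$-principle, only McDuff's probes \cite{McDuff} and a commutator. We have not traced where such a condition enters the proof in \cite{LM}. The example does not affect closed or geometrically bounded manifolds, and our proofs use Hofer geometry only in $\R^2$.

\begin{proposition}
There are a non-compact symplectic 4-manifold $\tilde X$ and a constant $C$ with the following property. For every $R$, some ball of capacity $R$ in $\tilde X$ is displaced by a compactly supported Hamiltonian isotopy of Hofer length at most $C$.
\end{proposition}

\begin{proof}
From the $(p_1,p_2)$-plane remove the rectangles $[k-\frac1{10},k]\times[2,\frac72]$, $k\in\Z$, and put back their open right sides $\{k\}\times(2,\frac72)$. Take the product with $T^2$, with the form $\sum dp_i\wedge d\varphi_i$, and collapse the $\varphi_1$-circles over these sides. This is a symplectic manifold $X$. The angle $\varphi_2$ is defined on all of $X$, and we let $\tilde X$ be the cover on which it is real-valued.

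For $j=2,3$, the rays which leave the $k$-th side in the direction $(1,-j)$ miss all other rectangles. They cross the axis $p_2=0$ in the intervals $k+(1,\frac74)$ and $k+(\frac23,\frac76)$ respectively, and these intervals cover the axis. The preimage in $X$ of each such family of rays is symplectomorphic to $\C\times(2,\frac72)\times S^1$. Here $\C$ has action-angle coordinates $(p_1-k,\ \varphi_1-j\varphi_2)$, and the other two coordinates are $p_2+j(p_1-k)$ and $\varphi_2$.

By translating far away in $\C$, we see that every point of the axis has a neighbourhood whose preimage is moved into $\{p_2<-1\}$ by a compactly supported Hamiltonian isotopy. Now use periodicity in $p_1$, and combine translates of these isotopies which have disjoint supports. We obtain a strip $\Sigma=\{|p_2|\leq\delta\}$, finitely many open sets $U_1,\dots,U_J\subset\{|p_2|<1\}$ covering it, and isotopies generated by bounded Hamiltonians, whose time-one maps $\psi_i$ move the preimage of $U_i$ into $\{p_2<-1\}$.

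Given $T$, choose functions $g_i(p)$ supported in $U_i$ with $\sum g_i=Tp_2$ on $\Sigma$. Let $\phi_i$ be their time-one maps, and lift everything to $\tilde X$. The map $\psi_i\phi_i^{-1}\psi_i^{-1}$ is supported over $\{p_2<-1\}$, and $\phi_i$ preserves $p$. So, over $\Sigma$, the product
\[
\Psi=\prod_{i=1}^J\phi_i\psi_i\phi_i^{-1}\psi_i^{-1}
\]
is the translation of $\varphi_2$ by $T$. On the other hand, $\Psi$ is a product of conjugates of the $\psi_i^{\pm1}$. Hence it is generated by a Hamiltonian bounded independently of $T$.

The preimage of $\Sigma$ in $\tilde X$ is $(\R\times S^1)\times([-\delta,\delta]\times\R)$, which contains balls of every capacity. Each of them is displaced by $\Psi$ for large $T$. Finally, cut off the Hamiltonian outside the trace of the ball.
\end{proof}

\subsection{Open questions}

Our results settle the Poisson Approximation Problem locally for almost symplectic foliations, and for all bivector fields after stabilisation. They do not describe the full $C^0$-closure of the Poisson structures. In particular, we do not know the smallest dimension in which the Jacobi identity fails to be closed.

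The construction also needs the non-compact direction $t$, along which the symplectic volume grows exponentially. We do not know whether the Jacobi identity survives uniform limits on closed manifolds. Making our approximating structures compactly supported would be an instance of the Poisson Extension Problem of \cite{CM}.

\end{document}
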